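\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dB}{d_{\mathcal{B}}}
\newcommand{\dW}{d_{\mathcal{W},p}}
\newcommand{\DB}[1]{\mathcal{D}_{\mathcal{B}}^{#1}}
\newcommand{\DW}[1]{\mathcal{D}_{\mathcal{W},p}^{#1}}
\DeclareMathOperator{\asdim}{asdim}

\title[A Pigeonhole Proof for Persistence Diagrams on $n$ Points]{A Pigeonhole Proof that the Space of Persistence Diagrams on $n$ Points Has Asymptotic Dimension $2n$}
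\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mitra and Virk that persistence diagrams with at most $n$ points, under the bottleneck or any Wasserstein distance, form a space of asymptotic dimension $2n$ which coarsely embeds into Hilbert space. The required covers come from colouring the real line with $2n+1$ colours and observing that every diagram misses one of them. The proof uses no induction and no theorem on quotients or unions. Its only outside ingredient is Lebesgue's covering theorem, for the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology summarises a data set by a persistence diagram, a finite multiset of points in the plane. Diagrams are compared by the bottleneck and Wasserstein distances \cite{EH}, whereas many statistical methods expect their input to lie in a Hilbert space. One therefore looks for maps into Hilbert space that keep distances under control from both sides, at least at large scales. Mitra and Virk \cite{MV,MVcor} showed that such maps exist once the number of points is bounded, by computing the asymptotic dimension of the space of diagrams.

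The purpose of this paper is to give an elementary proof of their theorem:
\begin{description}
\item[Theorem \ref{ThmMain}] With the bottleneck distance or any $p$-Wasserstein distance, the space of diagrams with at most $n$ points has asymptotic dimension $2n$ and coarsely embeds into Hilbert space.
\end{description}

The difficulty lies in the upper bound on the dimension, which we obtain in Lemma \ref{LemCover} as follows. Cut the line into equal intervals and colour them periodically with $2n+1$ colours. A diagram has at most $2n$ coordinates, so it misses some colour. The intervals of that colour divide the rest of the line into rooms. We label the diagram by recording the rooms in which its points are born and die, ignoring points that are born and die in the same room. Diagrams with equal labels are a bounded distance apart, and diagrams with different labels are far apart. This is the cover asked for in the definition of asymptotic dimension.

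\textbf{Related work:} The proof in \cite{MVcor} is an induction on $n$, starting from a brick decomposition for $n=1$. Diagrams far from the diagonal are handled by Kasprowski's theorem on quotients of proper spaces by finite groups \cite{Kas}, and the others by the induction hypothesis. The two covers are then merged by the saturated unions of Bell and Dranishnikov \cite{BD}. Majhi, Mitra and Virk \cite{MMVdim} also use induction and saturated unions to compute the asymptotic and Assouad--Nagata dimensions of spaces of multiparameter modules. Lemma \ref{LemCover} replaces all of these steps for diagrams.

Direct covers of the space of diagrams appear in \cite{MVgeo} and \cite{MMVemb}. Their multiplicities are bounded by $4^n$ and $3^n$ respectively, which suffices for a coarse embedding but does not give the value $2n$. Other embeddings bypass the dimension. Bate and Garc\'ia Pulido \cite{BG} obtain even a bi-Lipschitz one from a Whitney decomposition and Almgren's theorem, and the sliced Wasserstein distance \cite{CCO} yields a coarse one (see the discussion in \cite{Temple}).

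The ideas we combine are old. Using shifted grids, each coordinate being badly placed for at most one of them, goes back to Kolmogorov \cite{Kol} and Ostrand \cite{Ost}. The device is used for products in coarse geometry \cite{BDLM,DS} and for proximity searching \cite{Chan}. Fasy et al.\ \cite{Fasy} hash diagrams by snapping them to a grid and deleting points near the diagonal. Our contribution is the observation that shifted grids, taken the same on both axes, deal with the permutations and with the diagonal at no cost in the number of colours. The lower bound by cubes follows \cite{MV} and \cite{MMVdim}. The passage from covers to an embedding is standard \cite{Roe,MVgeo,MMVemb}. We write out both, so that the proof is complete.

\textbf{Structure of the paper:} Section \ref{SectPrelim} fixes the definitions, and Section \ref{SectAsdim} proves the theorem. Section \ref{SectNon} is a supplement which recalls why the bound on the number of points cannot be dropped.

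\section{Preliminaries}\label{SectPrelim}

Throughout, $n\geq 1$ is an integer, $1\leq p<\infty$, and $d_\infty$ is the maximum metric on $\RR^m$.

\subsection{Persistence Diagrams}

\begin{Definition}\label{DefDiag}
A \textbf{persistence diagram} is a finite multiset of points $(b,d)\in\RR^2$ with $0\leq b<d$. The numbers $b$ and $d$, taken over all its points, are its \textbf{coordinates}. We write $\DD^n$ for the set of diagrams with at most $n$ points, including the empty diagram $\emptyset$, and put $\DD^{<\infty}=\bigcup_n\DD^n$.
\end{Definition}

\begin{Definition}\label{DefDist}
A \textbf{matching} of diagrams $x$ and $y$ is a bijection between some of the points of $x$ and some of the points of $y$, counted with multiplicity. A matched pair $u,v$ \textbf{costs} $d_\infty(u,v)$, and an unmatched point $(b,d)$ of either diagram costs $(d-b)/2$.
\begin{enumerate}
\item The \textbf{bottleneck distance} $\dB(x,y)$ is the minimum, over all matchings, of the largest cost.
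\item The \textbf{$p$-Wasserstein distance} $\dW(x,y)$ is the minimum, over all matchings, of the $\ell_p$-norm of the list of costs.
\end{enumerate}
The resulting metric spaces are denoted by $\DB{n}$, $\DW{n}$, $\DB{<\infty}$ and $\DW{<\infty}$.
\end{Definition}

These are the spaces of \cite{MV}, where an unmatched point is described as being matched to a copy of the diagonal.

\subsection{Coarse Geometry}

\begin{Definition}
A map $f\colon X\to Y$ of metric spaces is a \textbf{coarse embedding} if there are non-decreasing functions $\rho_1,\rho_2\colon[0,\infty)\to[0,\infty)$ such that $\rho_1(t)\to\infty$ as $t\to\infty$ and
\[
\rho_1(d(x,y))\leq d(f(x),f(y))\leq\rho_2(d(x,y))\qquad\text{for all }x,y\in X.
\]
\end{Definition}

\begin{Definition}
A family of subsets of a metric space $X$ is \textbf{$D$-bounded} if its members have diameter at most $D$. It is \textbf{$r$-disjoint} if points of distinct members are always more than $r$ apart. The \textbf{asymptotic dimension} $\asdim X$ is the least $m$ with the following property: for each $r>0$ there are $D<\infty$ and $m+1$ families, each $r$-disjoint and $D$-bounded, which together cover $X$. If there is no such $m$, then $\asdim X=\infty$.
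\end{Definition}

We quote one classical result.

\begin{Theorem}[{Lebesgue, see \cite[Theorem IV 2]{HW}}]\label{ThmLeb}
If a cube $[0,R]^m$ is covered by finitely many closed sets, none of which meets two opposite faces, then some $m+1$ of these sets have a common point.
\end{Theorem}

\section{Asymptotic Dimension of Diagrams with at most $n$ Points}\label{SectAsdim}

We first note that the choice of distance does not matter.

\begin{Proposition}\label{PropComp}
On $\DD^n$ we have $\dB\leq\dW\leq(2n)^{1/p}\,\dB$.
\end{Proposition}

\begin{proof}
A matching has at most $2n$ costs, so their $\ell_p$-norm lies between their maximum and $(2n)^{1/p}$ times their maximum.
\end{proof}

\begin{Theorem}[Mitra and Virk \cite{MV,MVcor}]\label{ThmMain}
We have $\asdim\DB{n}=\asdim\DW{n}=2n$, and both spaces coarsely embed into Hilbert space.
\end{Theorem}

The next lemma is the heart of the proof.

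\begin{Lemma}\label{LemCover}
For each $r>0$, the space $\DB{n}$ is covered by $2n+1$ families $\UU_0,\dots,\UU_{2n}$, each of which is $r$-disjoint and $4nr$-bounded.
\end{Lemma}

\begin{proof}
For $k\in\ZZ$, give the interval $[2rk,\,2r(k+1))$ the colour $k \bmod (2n+1)$. Let $X_j$ be the set of diagrams in $\DD^n$ with no coordinate of colour $j$. A diagram has at most $2n$ coordinates, so $X_0,\dots,X_{2n}$ cover $\DD^n$.

Fix $j$. Deleting colour $j$ from $\RR$ leaves half-open intervals of length $4nr$, which we call \emph{rooms}. Numbers in different rooms differ by more than $2r$. Call a point $(b,d)$ of a diagram $x\in X_j$ \emph{long} if $b$ and $d$ lie in different rooms. The \emph{label} of $x$ is the multiset of pairs
\[
(\text{room of }b,\ \text{room of }d),\qquad (b,d)\text{ a long point of }x.
\]
Let $\UU_j$ be the partition of $X_j$ according to labels, and let $x,y\in X_j$.
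\begin{enumerate}
\item \emph{If $x$ and $y$ have the same label, then $\dB(x,y)\leq 4nr$.} Match the long points of $x$ with those of $y$ so that partners have the same pair of rooms. Each remaining point has both coordinates in one room, and we leave it unmatched. All costs are at most $4nr$.

\item \emph{If $\dB(x,y)\leq r$, then $x$ and $y$ have the same label.} Take a matching with all costs at most $r$. A long point $(b,d)$ of either diagram has $(d-b)/2>r$, so it is matched. The coordinates of its partner lie in rooms and are within $r$ of $b$ and $d$ respectively, so the partner has the same pair of rooms and is long too. The matching thus restricts to a bijection of long points which preserves the pairs of rooms.
\end{enumerate}
By (1) the family $\UU_j$ is $4nr$-bounded, and by (2) it is $r$-disjoint.
\end{proof}

For the lower bound we need large cubes.

\begin{Lemma}\label{LemCube}
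For each $R>0$, the cube $([0,R]^{2n},d_\infty)$ embeds isometrically into $\DB{n}$.
\end{Lemma}

\begin{proof}
Send $s=(s_1,\dots,s_{2n})$ to the diagram $\{(t_1,t_2),\dots,(t_{2n-1},t_{2n})\}$, where $t_k=3kR+s_k$. For the images of $s$ and $s'$, matching the points in the listed order has largest cost $d_\infty(s,s')\leq R$. Any other matching leaves a point unmatched or pairs points in different positions, and either costs at least $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Replacing a metric by a bi-Lipschitz equivalent one only rescales $r$, $D$ and the arguments of $\rho_1,\rho_2$ in the definitions. By Proposition \ref{PropComp} it is therefore enough to treat $\DB{n}$.

\emph{Upper bound.} Lemma \ref{LemCover} gives $\asdim\DB{n}\leq 2n$.

\emph{Lower bound.} Suppose that $2n$ families, each $1$-disjoint and $D$-bounded, cover $\DB{n}$. Pull them back to a cube of Lemma \ref{LemCube} with $R>D$, and take closures. Within one family the resulting non-empty sets are at distance at least $1$ from each other, so they are disjoint and, by compactness, finite in number. None of them meets two opposite faces, and no point lies in more than $2n$ of them. This contradicts Theorem \ref{ThmLeb}.

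\emph{Embedding.} For $r>0$ define
\[
\Phi_r(x)=\big(\max\{0,\ r/2-\dB(x,U)\}\big)_U,
\]
where $U$ runs through the countably many members of the families in Lemma \ref{LemCover}. Each entry is a $1$-Lipschitz function of $x$. By $r$-disjointness, each family contributes at most one non-zero entry at a given $x$. Hence $\Phi_r$ maps into $\ell_2$ and
\[
\|\Phi_r(x)-\Phi_r(y)\|^2\leq(4n+2)\,\dB(x,y)^2.
\]
If $\dB(x,y)\geq(4n+1)r$ and $U$ contains $x$, then $\dB(y,U)\geq r$. The entry indexed by $U$ is then $r/2$ at $x$ and $0$ at $y$. Now put
\[
\Phi(x)=\Big(\tfrac1k\big(\Phi_{2^k}(x)-\Phi_{2^k}(\emptyset)\big)\Big)_{k\geq1}.
\]
Since $\sum_k k^{-2}<2$, the map $\Phi$ takes values in the Hilbert sum of the spaces $\ell_2$ and is $2\sqrt{2n+1}$-Lipschitz. Moreover, for every $k\geq 1$,
\[
\dB(x,y)\geq(4n+1)2^k\quad\Longrightarrow\quad\|\Phi(x)-\Phi(y)\|\geq 2^{k-1}/k.
\]
The last quantity tends to infinity with $k$, so $\Phi$ is a coarse embedding.
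\end{proof}

\begin{Remark}
The diameter bound in Lemma \ref{LemCover} is linear in $r$ at all scales, so the Assouad--Nagata dimension of both spaces is $2n$ as well. The proof does not use the conditions $b\geq0$ and $b<d$, provided that an unmatched point costs $|d-b|/2$. It therefore also covers diagrams in the half-plane $b<d$ or in the whole plane.
\end{Remark}

\section{Non-Embeddability for Unboundedly Many Points}\label{SectNon}

For completeness we derive the negative results of \cite{MV} from Section \ref{SectAsdim}; see also \cite{BW}. We claim no novelty here. The use of discrete tori comes from \cite{DGLY} and \cite{MV}, and the Fourier computation is the one behind the metric cotype of Hilbert space \cite{MN}.

\begin{Theorem}[\cite{MV}]\label{ThmNon}
The spaces $\DB{<\infty}$ and $\DW{<\infty}$ have infinite asymptotic dimension, and $\DB{<\infty}$ admits no coarse embedding into Hilbert space.
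\end{Theorem}

\begin{proof}
Covers restrict to subspaces, so the first claim follows from Theorem \ref{ThmMain}.

Suppose that $\DB{<\infty}$ coarsely embeds into a Hilbert space $H$, which we may take to be complex, with functions $\rho_1,\rho_2$. Let $N\geq2$ be even, put $m=N^2$, and give $G=(\ZZ/N)^m$ the maximum of the cyclic word metrics. The map $g\mapsto(d(g,h))_{h\in G}$ embeds $G$ isometrically into a cube. By Lemma \ref{LemCube} we get a map $f\colon G\to H$ controlled by the same $\rho_1,\rho_2$.

Choose $g\in G$, $i\in\{1,\dots,m\}$ and $\varepsilon\in\{-1,0,1\}^m$ uniformly and independently. For $k\in G$, let $q(k)$ be the number of odd entries of $k$. Parseval's identity gives
\begin{align*}
\EE\,\|f(g+\tfrac N2e_i)-f(g)\|^2&=\sum_{k\in G}\frac{4q(k)}{m}\,\|\hat f(k)\|^2,\\
\EE\,\|f(g+\varepsilon)-f(g)\|^2&=\sum_{k\in G}2\Big(1-\prod_{l=1}^m\big(1-\tfrac43\sin^2\tfrac{\pi k_l}{N}\big)\Big)\|\hat f(k)\|^2.
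\end{align*}
Every factor of the product lies in $[-\frac13,1]$. If $k_l$ is odd, then $|\sin(\pi k_l/N)|\geq2/N$, so that factor has absolute value at most $1-1/m$. The product is thus at most $e^{-q(k)/m}\leq1-q(k)/(2m)$, and the first expectation is at most four times the second. Hence $\rho_1(N/2)\leq2\rho_2(1)$ for all even $N$, which contradicts $\rho_1(t)\to\infty$.
\end{proof}

\end{document}
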